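\documentclass{amsart}
\usepackage{a4wide, amsmath, amssymb, amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\newcommand{\set}[2]{\{#1:#2\}}
\newcommand{\genset}[1]{\langle#1\rangle}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cont}{\mathfrak{c}}

\begin{document}

\title[Maximal subsemigroups containing a permutation group]{Maximal subsemigroups of the full transformation semigroup containing a given permutation group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be an infinite set. East, Mitchell, and P\'eresse classified the maximal subsemigroups of $\Omega^\Omega$ that contain the pointwise stabiliser of a finite set, the stabiliser of an ultrafilter, or the stabiliser of a finite partition. With a single exception, every semigroup that arises is defined by preserving a family of subsets of $\Omega$. For countable $\Omega$ we determine exactly which analytic subgroups $G$ of $\sym(\Omega)$ admit a classification of this kind. If $G$ satisfies a simple transitivity condition on some sequence of points, as the automorphism group of every $\aleph_0$-categorical structure does, then we describe all the maximal subsemigroups containing $G$ in terms of $G$-invariant families of sets. Otherwise we show, in ZFC, that $G$ lies in $2^{2^{\aleph_0}}$ maximal subsemigroups that have no such description.

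On sets of arbitrary cardinality we prove the classification for a class of groups that includes those treated previously. We give explicit lists for the stabiliser of finitely many ultrafilters and for the stabiliser of a partition into finite sets of equal size.
\end{abstract}

\maketitle

\section{Introduction}

A proper subsemigroup $M$ of a semigroup $S$ is \emph{maximal} if no subsemigroup lies strictly between $M$ and $S$. Throughout, $\Omega$ is an infinite set, $\Omega^\Omega$ is the semigroup of all mappings from $\Omega$ to itself, and $\sym(\Omega)$ is the symmetric group. We consider the following problem: given a subgroup $G$ of $\sym(\Omega)$, find the maximal subsemigroups of $\Omega^\Omega$ that contain $G$.

For $G=\sym(\Omega)$ the problem was solved by Gavrilov \cite{Gav} when $\Omega$ is countable, and by Pinsker \cite{Pin} in general. East, Mitchell, and P\'eresse \cite{EMP} solved it for three further kinds of group: the pointwise stabiliser of a finite set, the stabiliser of an ultrafilter, and the stabiliser of a partition into finitely many parts of cardinality $|\Omega|$. Hampenberg and P\'eresse \cite{HP} have since treated the same groups in the symmetric inverse monoid.

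Apart from one semigroup in the list of Gavrilov and Pinsker, all the maximal subsemigroups of $\Omega^\Omega$ in these classifications are obtained in one of two ways from a self-similar family of subsets of $\Omega$. We call these semigroups, including the exceptional one, \emph{standard}; precise definitions are in the next section. The purpose of this paper is to find out how far such a classification extends.

For countable $\Omega$ and analytic $G$, and so in particular for the automorphism group of any countable structure, we give a complete answer. Every maximal subsemigroup containing $G$ is standard if and only if $G$ has what we call an \emph{interleaving sequence} (Theorems \ref{classification} and \ref{dichotomy}). The automorphism groups of all $\aleph_0$-categorical structures have such sequences. An analytic group without one lies in $2^{2^{\aleph_0}}$ non-standard maximal subsemigroups. In particular, non-standard maximal subsemigroups exist, with no assumption beyond ZFC.

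On sets of arbitrary cardinality, Theorem \ref{classification} applies to all the groups of \cite{EMP} and to many others. We make it explicit in two new cases. Theorem \ref{ultra} concerns finitely many ultrafilters, principal or not. It contains the theorems of \cite{EMP} on finite sets and on ultrafilters, for which no common generalisation was found there (see \cite[Section 2.3]{EMP}). Theorem \ref{blocks} concerns partitions into finite sets.

The description of the standard semigroups, and part (i) of Theorem \ref{classification}, are the easier part of the paper and have several precedents. The maximal subgroups of $\sym(\Omega)$ containing the symmetric group on a subset of cardinality $|\Omega|$ were described by Brazil, Covington, Penttila, Praeger, and Woods \cite{BCPPW}. Self-similarity is a unary relative of the criterion of Cz\'edli and Heindorf \cite{CH} for the clone of an ideal to be maximal, and Lemma \ref{pervasive} parallels an argument in \cite{BGHP}. The idea of mapping into and out of a set on which $G$ induces every permutation comes from \cite{EMP}, and is formulated in general for partial bijections in \cite{HP}. The main work lies in part (iii) of Theorem \ref{classification}, where no such set need exist, and in the converse, Theorem \ref{dichotomy}. The latter uses Silver's theorem \cite{Sil} and the base tree of Balcar, Pelant, and Simon \cite{BPS}. The device of always moving to an unused part of a tree is familiar from constructions of almost disjoint families; see for example \cite{She}.

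We state the main theorems in Section \ref{statements} and draw some consequences in Section \ref{consequences}. In Section \ref{families} we show that the standard semigroups are maximal. The four main theorems are proved in Sections \ref{proofA}--\ref{proofD}. In Section \ref{uncountable} we construct non-standard maximal subsemigroups on every infinite set with $2^{|\Omega|}=|\Omega|^+$.

Our exact criterion is limited to countable sets and analytic groups, and we have not been able to settle the following questions.

\begin{question}
Is it provable in ZFC that $\Omega^\Omega$ has a non-standard maximal subsemigroup for every uncountable $\Omega$?
\end{question}

\begin{question}
For countable $\Omega$, is there a combinatorial characterisation of the subgroups of $\sym(\Omega)$, analytic or not, that lie only in standard maximal subsemigroups?
\end{question}

\section{Statements of the Main Theorems}\label{statements}

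Mappings act on the right, and $\genset{U}$ is the semigroup generated by $U$. The \emph{fibres} of $f\in\Omega^\Omega$ are the sets $\alpha f^{-1}$ with $\alpha\in\Omega$. A set is \emph{large} if it has cardinality $|\Omega|$.

\subsection{The standard semigroups}

By a \emph{family} we mean a collection $\A$ of large subsets of $\Omega$ that is closed under supersets and contains $\Omega$, but does not contain every large subset. Its \emph{core} is $\bigcap\A$. We define
\begin{align*}
V_1(\A)&=\set{f\in\Omega^\Omega}{\text{for all }\Sigma\subseteq\Omega,\text{ if }\Sigma f\in\A\text{ then }\Sigma\in\A};\\
V_2(\A)&=\set{f\in\Omega^\Omega}{\text{for all }\Sigma\in\A,\text{ if }f|_\Sigma\text{ is injective then }\Sigma f\in\A}.
\end{align*}
These are semigroups, and each contains a given subgroup $G$ of $\sym(\Omega)$ if and only if $\A$ is $G$-invariant.

An \emph{embedding} of $\A$ is an injective $u\in\Omega^\Omega$ such that $\Sigma u\in\A$ for all $\Sigma\in\A$. The family $\A$ is \emph{self-similar} if each of its members contains the image of an embedding. It is \emph{exceptional} if its core is a single point $\gamma$ and some large set containing $\gamma$ is not in $\A$.

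If $|\Omega|$ is regular, let $S_5$ consist of the mappings with fewer than $|\Omega|$ large fibres. If $|\Omega|$ is singular, let $S_5$ consist of the mappings that, for some $\nu<|\Omega|$, have fewer than $|\Omega|$ fibres of cardinality at least $\nu$; this is $S_5'$ in \cite{EMP}. For an infinite cardinal $\mu\le|\Omega|$, let $\C_\mu=\set{\Sigma\subseteq\Omega}{|\Omega\setminus\Sigma|<\mu}$. The semigroups $S_1$, $S_2$, $S_3(\mu)$, $S_4(\mu)$ of \cite{EMP} are $V_1(\{\Omega\})$, $V_2(\{\Omega\})$, $V_1(\C_\mu)$, $V_2(\C_\mu)$, respectively. So the theorem of Gavrilov and Pinsker, in the form proved in \cite[Section 6]{EMP}, reads as follows.

\begin{thm}[Gavrilov \cite{Gav}, Pinsker \cite{Pin}]\label{GP}
The semigroups $S_5$, $V_i(\{\Omega\})$, and $V_i(\C_\mu)$, where $i\in\{1,2\}$ and $\aleph_0\le\mu\le|\Omega|$, are maximal subsemigroups of $\Omega^\Omega$ containing $\sym(\Omega)$. Every proper subsemigroup containing $\sym(\Omega)$ lies in one of them.
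\end{thm}

The \emph{standard} semigroups are $S_5$, the semigroups $V_1(\A)$ with $\A$ self-similar, and the semigroups $V_2(\A)$ with $\A$ self-similar and not exceptional.

\begin{prop}\label{standard}
Every standard semigroup is a maximal subsemigroup of $\Omega^\Omega$. If $\A$ is self-similar and exceptional, then $V_2(\A)$ is properly contained in a standard semigroup.
\end{prop}

\subsection{The classification}

An \emph{interleaving sequence} for a subgroup $G$ of $\sym(\Omega)$ is a sequence $x_0,x_1,\ldots$ of distinct points such that, whenever
$$i_0<j_0<i_1<j_1<i_2<j_2<\cdots,$$
there is $a\in G$ with $x_{i_n}a=x_{j_n}$ for all $n\in\N$.

\begin{main}\label{classification}
Let $\Omega$ be an infinite set and let $G$ be a subgroup of $\sym(\Omega)$ satisfying one of the following:
\begin{itemize}
\item[\rm(i)] there is a large $\Delta\subseteq\Omega$ such that every permutation of $\Delta$ extends to an element of $G$;
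\item[\rm(ii)] $|\Omega|$ is regular, and there are distinct points $x_\xi$ $(\xi<|\Omega|)$ such that for every strictly increasing $\phi:|\Omega|\to|\Omega|$ some $a\in G$ satisfies $x_\xi a=x_{\xi\phi}$ for all $\xi$;
\item[\rm(iii)] $\Omega$ is countable and $G$ has an interleaving sequence.
\end{itemize}
Then every proper subsemigroup of $\Omega^\Omega$ containing $G$ lies in a standard semigroup. Hence the maximal subsemigroups containing $G$ are precisely $S_5$, $V_1(\A)$, and $V_2(\B)$, where $\A$ and $\B$ are $G$-invariant self-similar families and $\B$ is not exceptional.
\end{main}

All the groups in the main theorems of \cite{EMP} satisfy (i). For countable $\Omega$, (i) implies (ii), and (ii) implies (iii). The group of order automorphisms of $\mathbb{Q}$ satisfies (ii), although it does not induce the symmetric group on any set with more than one point.

\subsection{Analytic groups}

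For countable $\Omega$ we give $\Omega^\Omega$ the topology of pointwise convergence. A subset is \emph{analytic} if it is a continuous image of a Polish space. Every closed, or Borel, subgroup of $\sym(\Omega)$ is analytic. For analytic groups, condition (iii) of Theorem \ref{classification} is necessary as well as sufficient.

\begin{main}\label{dichotomy}
Let $\Omega$ be countably infinite and let $G$ be an analytic subgroup of $\sym(\Omega)$. Then every maximal subsemigroup of $\Omega^\Omega$ containing $G$ is standard if and only if $G$ has an interleaving sequence. If $G$ has no interleaving sequence, then it is contained in $2^{2^{\aleph_0}}$ non-standard maximal subsemigroups.
\end{main}

\subsection{The stabiliser of finitely many ultrafilters}

Let $\F_1,\ldots,\F_n$ be distinct ultrafilters on $\Omega$, any of which may be principal, and let $\kappa_i$ be the least cardinality of a member of $\F_i$. For $J\subseteq\{1,\ldots,n\}$ and an infinite cardinal $\mu\le|\Omega|^+$, let
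$$\A(J,\mu)=\set{\Sigma\subseteq\Omega}{\Sigma\text{ is large, }|\Omega\setminus\Sigma|<\mu,\text{ and }\Sigma\in\F_j\text{ for all }j\in J}.$$

\begin{main}\label{ultra}
Let $G$ be the group of permutations of $\Omega$ that stabilise each of $\F_1,\ldots,\F_n$. Then the maximal subsemigroups of $\Omega^\Omega$ that contain $G$ and do not contain $\sym(\Omega)$ are
$$V_1(\A(J,\mu))\quad\text{and}\quad V_2(\A(J,\mu)),$$
where $J\neq\emptyset$, $\aleph_0\le\mu\le|\Omega|^+$, and $\kappa_j<\mu$ for all $j\in J$, with the following restriction. If $\F_j$ is principal for exactly one $j\in J$, then $V_2(\A(J,\mu))$ is included only when $|J|=1$ and $\mu=|\Omega|^+$.
\end{main}

When all the $\F_i$ are principal, $G$ is the pointwise stabiliser of a finite set. When $n=1$, it is the stabiliser of an ultrafilter.

\subsection{The stabiliser of a partition into finite sets}

\begin{main}\label{blocks}
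Let $\mathcal{P}$ be a partition of the infinite set $\Omega$ into parts of the same finite size $k\ge2$, and let $G$ be the group of permutations that map parts to parts. Let $\B$ be the family of sets that contain $|\Omega|$ parts. Then exactly two maximal subsemigroups of $\Omega^\Omega$ contain $G$ and do not contain $\sym(\Omega)$, namely $V_1(\B)$ and $V_2(\B)$.
\end{main}

\section{Generating sets and examples}\label{consequences}

The first assertion of Theorem \ref{classification} immediately gives a criterion for generating $\Omega^\Omega$.

\begin{cor}
Let $G$ be as in Theorem \ref{classification} and let $H\subseteq\Omega^\Omega$. Then $\genset{G,H}=\Omega^\Omega$ if and only if $H$ lies in none of the maximal subsemigroups listed in that theorem.
\end{cor}

The next two corollaries illustrate the two sides of Theorem \ref{dichotomy}.

\begin{cor}
Let $G$ be the automorphism group of an $\aleph_0$-categorical structure in a countable language, with countably infinite domain $\Omega$. Then every maximal subsemigroup of $\Omega^\Omega$ containing $G$ is standard.
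\end{cor}
\begin{proof}
By the theorem of Ehrenfeucht and Mostowski \cite{EM}, the theory of the structure has a countable model containing $\mathbb{Q}$ in which every order automorphism of $\mathbb{Q}$ extends to an automorphism. By categoricity, we may identify this model with the given structure. An increasing bijection between infinite subsets of $\N$ extends to an order automorphism of $\mathbb{Q}$. Hence $0,1,2,\ldots$ is an interleaving sequence for $G$.
\end{proof}

\begin{cor}
Let $\Omega$ be countably infinite, and let $G\le\sym(\Omega)$ be $\sigma$-compact (for example, countable), or analytic and abelian. Then $G$ lies in $2^{2^{\aleph_0}}$ non-standard maximal subsemigroups of $\Omega^\Omega$.
\end{cor}
\begin{proof}
In both cases $G$ is analytic. Suppose that $(x_i)$ is an interleaving sequence. If $G$ is the union of compact sets $K_n$ $(n\in\N)$, choose $i_0<j_0<i_1<\cdots$ so that $x_{j_n}$ is outside the finite set $x_{i_n}K_n$. Then no element of $G$ maps $x_{i_n}$ to $x_{j_n}$ for all $n$, a contradiction. If $G$ is abelian, take $a,b\in G$ with $x_0a=x_0b=x_1$, $x_2a=x_3$, and $x_2b=x_4$. Then $ab^{-1}$ fixes $x_0$ and moves $x_2$. This is impossible, since $x_0$ and $x_2$ are in the same orbit of an abelian group.
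\end{proof}

\section{Self-similar families -- the proof of Proposition \ref{standard}}\label{families}

We call a subsemigroup $T$ of $\Omega^\Omega$ \emph{pervasive} if for every large $\Sigma\subseteq\Omega$ there are $u,s\in T$ such that $u$ is injective, $\Omega u\subseteq\Sigma$, and $\Sigma s=\Omega$. Let $\A$ be a family and let $\Sigma$ be a large set outside $\A$. No element of $V_1(\A)$ maps $\Sigma$ onto $\Omega$, and no injective element of $V_2(\A)$ has image in $\Sigma$. So neither semigroup is pervasive, and in particular both are proper.

\begin{lem}\label{delete}
Let $\A$ be a self-similar family with finite core $K$. If $\Sigma\in\A$ and $\alpha\notin K$, then $\Sigma\setminus\{\alpha\}\in\A$.
\end{lem}
\begin{proof}
Let $u$ be an embedding with $\Omega u\subseteq\Sigma$. We may assume that $\alpha=\beta u$ for some $\beta$, since otherwise $\Sigma\setminus\{\alpha\}\supseteq\Omega u\in\A$. We have $K\subseteq\bigcap_{\Gamma\in\A}\Gamma u=Ku$, and so $Ku=K$ by finiteness. Hence $\beta\notin K$, and so $\Omega\setminus\{\beta\}\in\A$. The image of this set under $u$ is a member of $\A$ contained in $\Sigma\setminus\{\alpha\}$.
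\end{proof}

\begin{lem}\label{onto}
If $\A$ is self-similar and $\Sigma\in\A$, then $\Sigma s=\Omega$ for some $s\in V_1(\A)$.
\end{lem}
\begin{proof}
If $\A=\{\Omega\}$, take the identity. Otherwise choose $\beta$ outside the core $K$. Following an embedding into $\Omega\setminus\{\beta\}$ by an embedding into $\Sigma$, we obtain an embedding $u$ with $\Omega u\subsetneq\Sigma$.

There is an injection $w:\Omega\setminus\{\beta\}\to\Omega$ such that $(\Gamma\setminus\{\beta\})w\in\A$ for all $\Gamma\in\A$. If $K$ is finite, the inclusion will do, by Lemma \ref{delete}. If $K$ is infinite, let $w$ map $K$ bijectively onto $K\cup\{\beta\}$ and fix all other points.

Let $s$ map $\alpha wu$ to $\alpha$ for each $\alpha\ne\beta$, and map all remaining points to $\beta$. Then $\Sigma s=\Omega$. If $Xs\in\A$, then $X\supseteq(Xs\setminus\{\beta\})wu\in\A$. Thus $s\in V_1(\A)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{standard}]
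The semigroup $S_5$ is maximal by Theorem \ref{GP}. Let $\A$ be self-similar with core $K$, and let $h\in\Omega^\Omega$ be arbitrary.

If $f\notin V_1(\A)$, then $Xf\in\A$ for some $X\notin\A$. By Lemma \ref{onto}, $Xfs=\Omega$ for some $s\in V_1(\A)$. So $h=tfs$ for some $t:\Omega\to X$. As no subset of $X$ is in $\A$, we have $t\in V_1(\A)$. Hence $V_1(\A)$ is maximal.

Suppose that $\A$ is not exceptional and $f\notin V_2(\A)$. Then $f$ is injective on some $\Sigma\in\A$ with $\Sigma f\notin\A$. Let $u$ be an embedding into $\Sigma$. Then $u\in V_2(\A)$, the mapping $v=uf$ is injective, and $X=\Omega v$ is large and not in $\A$. Define $t$ on $X$ by $\alpha vt=\alpha h$. It suffices to extend $t$ to an element of $V_2(\A)$.

If $K=\{\gamma\}$, then $\A$ consists of all large sets containing $\gamma$. So $\gamma\notin X$, and any extension fixing $\gamma$ will do. If $|K|\ne1$, choose $\beta\in X$, in $K$ if possible, and set $\alpha t=\beta t$ for all $\alpha\notin X$. A set on which $t$ is injective lies in $X$ or in $(X\setminus\{\beta\})\cup\{\alpha\}$ for some $\alpha\notin X$. No set of the latter form is in $\A$: if $|K|\ge2$ it does not contain $K$, and if $K=\emptyset$ this follows from Lemma \ref{delete}. So $t$ is injective on no member of $\A$, and $t\in V_2(\A)$.

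Finally, let $\A$ be exceptional with core $\{\gamma\}$. Then $\B=\set{\Sigma}{\Sigma\cup\{\gamma\}\in\A}$ is a family containing $\A$. By Lemma \ref{delete} it is closed under deleting points, and so its core is empty. Let $f\in V_2(\A)$ be injective on $\Sigma\in\B$. Deleting at most one point of $\Sigma$ gives $\Sigma_0$ such that $f$ is injective on $\Sigma_0\cup\{\gamma\}\in\A$. Then $\Sigma_0f\cup\{\gamma f\}\in\A$, and so $\Sigma f\in\B$. Thus $V_2(\A)\subseteq V_2(\B)$. The inclusion is proper, because the transpositions $(\gamma\ \delta)$ lie in $V_2(\B)\setminus V_2(\A)$. If $\Sigma\in\B$, $\delta\in\Sigma\setminus\{\gamma\}$, and $u$ is an embedding of $\A$ into $(\Sigma\cup\{\gamma\})\setminus\{\delta\}$, then $u\cdot(\gamma\ \delta)$ is an embedding of $\B$ into $\Sigma$. So $\B$ is self-similar, and $V_2(\B)$ is standard.
\end{proof}

\section{Pervasive semigroups -- the proof of Theorem \ref{classification}}\label{proofA}

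\begin{lem}\label{pervasive}
A submonoid $T$ of $\Omega^\Omega$ that is not pervasive lies in a standard semigroup.
\end{lem}
\begin{proof}
Let $\A$ consist of the sets that some element of $T$ maps onto $\Omega$. Let $\B$ consist of the sets containing the image of an injective element of $T$. By hypothesis, at least one of $\A$ and $\B$ is a family.

Suppose that $\A$ is a family. If $f,s\in T$ and $(\Sigma f)s=\Omega$, then $\Sigma\in\A$; so $T\subseteq V_1(\A)$. Given $s\in T$ with $\Sigma s=\Omega$, choose $u:\Omega\to\Sigma$ such that $us$ is the identity. For $\Gamma\in\A$ we have $(\Gamma u)s\in\A$, and so $\Gamma u\in\A$. Thus $\A$ is self-similar.

Suppose that $\B$ is a family. If $u\in T$ is injective and $f\in T$ is injective on $\Sigma\supseteq\Omega u$, then $uf$ is injective with image in $\Sigma f$; so $T\subseteq V_2(\B)$. The injective elements of $T$ are therefore embeddings, and $\B$ is self-similar. By Proposition \ref{standard}, $V_2(\B)$ lies in a standard semigroup.
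\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
By Lemma \ref{pervasive} and Proposition \ref{standard}, it is enough to show that if $T$ is pervasive, $G\subseteq T$, and $T\not\subseteq S_5$, then $T=\Omega^\Omega$.

\medskip\noindent{\bf (i).} Let $X\subseteq\Delta$ be such that $X$ and $\Delta\setminus X$ are large. Choose $u,s\in T$ with $u$ injective, $\Omega u\subseteq X$, and $Xs=\Omega$, and choose $v:\Omega\to X$ such that $vs$ is the identity. If $b\in\sym(\Omega)$, then the bijection $\alpha u\mapsto\alpha bv$ from $\Omega u$ to $\Omega v$ extends to a permutation of $\Delta$, and so to some $a\in G$. Then $b=uas\in T$. Hence $T$ contains $\sym(\Omega)$. Being pervasive, it lies in no $V_i(\A)$, and so $T=\Omega^\Omega$ by Theorem \ref{GP}.

\medskip
In the other two cases $|\Omega|$ is regular. Let $X$ be the set of terms of the given sequence. Take $g\in T\setminus S_5$, so that the set $Z$ of points with large fibre under $g$ is large. Choose $s_1,s_2\in T$ with $Xs_1=Zs_2=\Omega$, and put $s=s_1gs_2$. Then every fibre of $s$ meets $X$ in a large set. Let $h\in\Omega^\Omega$ be arbitrary.

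\medskip\noindent{\bf (ii).} Let $u\in T$ be injective with $\Omega u\subseteq X$. By regularity, we can choose recursively a strictly increasing $\phi$ such that $x_{\xi\phi}s=\alpha h$ whenever $x_\xi=\alpha u$. If $a\in G$ corresponds to $\phi$, then $h=uas\in T$.

\medskip\noindent{\bf (iii).} We take $\Omega=\N$. Choose $i_0<i_1<\cdots$ so that the sets $\Gamma_m=\set{x_j}{i_m<j<i_{m+1}}$ satisfy $\Gamma_ms\supseteq\{0,\ldots,m\}$. In particular $|\Gamma_m|>m$. Write $y_m=x_{i_m}$, and call an injection $r:\N\to\N$ \emph{admissible} if the mapping $n\mapsto y_{r(n)}$ is in $T$. Following this mapping by an element of $G$ supplied by the interleaving property, we see that
\begin{equation}\label{move}
\text{if $r$ is admissible and $z_n\in\Gamma_{r(n)}$ for all $n$, then $n\mapsto z_n$ is in $T$.}
\end{equation}
Since $T$ is pervasive, there is an admissible $r$. We use it to construct an admissible $r'$ with $r'(n)\ge nh$ for all $n$.

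As $r$ is injective, there are $e_0<e_1<\cdots$ with $e_{r(n)}\ge nh$ for all $n$. Let $u\in T$ be injective with image in $\set{y_{e_l}}{l\in\N}$. Since $|\Gamma_{r(n)}|>r(n)$, some $z_n\in\Gamma_{r(n)}$ satisfies $z_nu=y_{e_l}$ with $l\ge r(n)$. Put $r'(n)=e_l$, so that $r'(n)\geq nh$. The points $z_n$ are distinct, so $r'$ is injective. By \eqref{move}, the mapping $n\mapsto z_nu=y_{r'(n)}$ is in $T$, so $r'$ is admissible.

Now choose $z_n'\in\Gamma_{r'(n)}$ with $z_n's=nh$. By \eqref{move} applied to $r'$, the mapping $n\mapsto z_n'$ is in $T$. Its product with $s$ is $h$.
\end{proof}

\section{Analytic groups -- the proof of Theorem \ref{dichotomy}}\label{proofB}

In this section $\Omega=\N$ and $\cont=2^{\aleph_0}$. Call $G\le\sym(\Omega)$ \emph{tame} if every infinite set has an infinite subset $X$ such that
\begin{equation}\label{tame}
\set{x\in X}{xa\in X\setminus\{x\}}\text{ is finite for every }a\in G.
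\end{equation}
The following lemma is the only place where analyticity is used.

\begin{lem}\label{ramsey}
An analytic subgroup $G$ of $\sym(\Omega)$ with no interleaving sequence is tame.
\end{lem}
\begin{proof}
Let $\C$ be the collection of infinite sets $\{c_0<c_1<\cdots\}$ for which some $a\in G$ satisfies $c_{2n}a=c_{2n+1}$ for all $n$. Then $\C$ is analytic. By Silver's theorem \cite{Sil}, every infinite set has an infinite subset $X$ such that either all or none of the infinite subsets of $X$ are in $\C$. In the first case the increasing enumeration of $X$ would be an interleaving sequence, so the second case holds.

Suppose that \eqref{tame} fails for $a\in G$. Replacing $a$ by $a^{-1}$ if necessary, there are infinitely many $x\in X$ with $x<xa\in X$. So we can choose $c_0<c_0a<c_2<c_2a<\cdots$ in $X$. These points form a member of $\C$, a contradiction.
\end{proof}

In view of Theorem \ref{classification}(iii), it remains to prove the following.

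\begin{thm}\label{exotic}
Every tame subgroup of $\sym(\Omega)$ lies in $2^{\cont}$ non-standard maximal subsemigroups of $\Omega^\Omega$.
\end{thm}

We will build a pervasive semigroup in $\cont$ stages, dealing with one infinite set at each stage. To keep it proper, we make it respect an equivalence relation on ultrafilters, generated by a confluent system of rewriting rules.

A set $A$ is \emph{almost contained} in $B$ if $A\setminus B$ is finite, and $A$ and $B$ are \emph{almost disjoint} if $A\cap B$ is finite. A collection of infinite subsets of an infinite set $A$ is \emph{dense open} if every infinite subset of $A$ contains a member, and every infinite subset of $A$ almost contained in a member is a member. We need these facts about the distributivity number $\h$; see \cite{BPS} or \cite[Section 6]{Bla}.
\begin{itemize}
\item[(H1)] The cardinal $\h$ is regular and $\aleph_1\le\h\le\cont$. An intersection of fewer than $\h$ dense open collections is dense open.
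\item[(H2)] There is a collection of infinite subsets of $\Omega$, which we fix and whose members we call \emph{nodes}, such that: every infinite set contains a node; any two nodes are almost disjoint or one is almost contained in the other; and each node is almost contained in fewer than $\h$ nodes.
\end{itemize}

Let $\Omega^*$ be the set of non-principal ultrafilters on $\Omega$, and let $X^*=\set{p\in\Omega^*}{X\in p}$. If $f$ is a partial mapping with domain in $p$, then $pf$ is the ultrafilter $\set{Y}{Yf^{-1}\in p}$. It depends only on the restriction of $f$ to a member of $p$, and $p(fg)=(pf)g$.

A \emph{rule} is a mapping from an infinite subset of $\Omega$ to $\Omega$. Given a set $R$ of rules, we draw an \emph{arrow} $p\to p\rho$ whenever $\rho\in R$, the domain of $\rho$ is in $p$, and both $p$ and $p\rho$ are in $\Omega^*$. The \emph{descendants} of $p$ are the ultrafilters reached from $p$ by following zero or more arrows. Let $\sim_R$ be the equivalence relation on $\Omega^*$ generated by the arrows. We say that $R$ is:
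\begin{itemize}
\item \emph{confluent} if any two $\sim_R$-equivalent ultrafilters have a common descendant;
\item \emph{locally small} if every infinite set has an infinite subset that is almost disjoint from the domains of all but fewer than $\h$ of the rules.
\end{itemize}
Let $T(R)$ consist of those $f\in\Omega^\Omega$ for which every infinite set has an infinite subset $X$ such that either $f$ is constant on $X$, or $f$ is injective on $X$ and $pf\sim_Rp$ for all $p\in X^*$.

The set $T(R)$ is a semigroup. Indeed, let $f,g\in T(R)$ and let $X$ be a witness for $f$. If $f$ is constant on $X$, then so is $fg$. Otherwise take a witness $Y\subseteq Xf$ for $g$; then $X\cap Yf^{-1}$ is a witness for $fg$. Clearly $T(R)$ increases with $R$.

A \emph{chart} for $R$ is a pair $(B,F)$, where $B$ is an infinite set and $F$ is a set of fewer than $\h$ injections from cofinite subsets of $B$ into $\Omega$, such that:
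\begin{itemize}
\item[(C1)] for all $p\in B^*$, the set of descendants of $p$ is $\set{pt}{t\in F}$;
\item[(C2)] the images $Bt$ $(t\in F)$ are pairwise almost disjoint.
\end{itemize}
Restricting a chart to an infinite subset of $B$ gives a chart.

\begin{lem}\label{chart}
If $R$ is locally small, then every infinite set $A$ contains the set $B$ of some chart $(B,F)$.
\end{lem}
\begin{proof}
We construct infinite sets $A=B_0\supseteq B_1\supseteq\cdots$ and sets $F_n$ of fewer than $\h$ injections, defined on cofinite subsets of $B_n$. For $p\in B_n^*$, the ultrafilters reached from $p$ along at most $n$ arrows will be exactly the $pt$ with $t\in F_n$. Let $F_0$ consist of the identity on $A$.

Given $B_n$ and $F_n$, local smallness and (H1) give an infinite $C\subseteq B_n$ such that, for each $t\in F_n$, the set $Ct$ has infinite intersection with the domains of fewer than $\h$ rules $\rho$. Since $\h$ is regular, there are fewer than $\h$ such pairs $(t,\rho)$ in all. Every infinite set has an infinite subset on which a given partial mapping is nowhere defined, or constant, or defined and injective. So by (H1) there is an infinite $B_{n+1}\subseteq C$ such that each of these composites $t\rho$ has one of these three properties on a cofinite subset of $B_{n+1}$. Let $F_{n+1}$ consist of the restrictions of the members of $F_n$ and of those composites that have the third property. Composites of the first two kinds give no arrows, so $F_{n+1}$ is as required.

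Let $B'\subseteq A$ be infinite and almost contained in every $B_n$, and let $F'$ be the set of restrictions to $B'$ of the members of all the $F_n$. Then $|F'|<\h$ and (C1) holds for $(B',F')$.

Let $t,t'\in F'$. Every infinite subset of $B'$ has an infinite subset $X$ such that $t$ and $t'$ agree on $X$ or $Xt\cap Xt'=\emptyset$. Indeed, if they agree at only finitely many points of the subset, we discard these and choose the points of $X$ one at a time, each choice excluding at most two further points. By (H1), there is an infinite $B\subseteq B'$ on which any two members of $F'$ either agree almost everywhere or have almost disjoint images. Let $F$ contain one restriction to $B$ from each class of mappings that agree almost everywhere on $B$.
\end{proof}

\begin{lem}\label{proper}
Let $R$ be confluent and let $(B,F)$ be a chart for $R$. Then distinct elements of $B^*$ are not $\sim_R$-equivalent, and $T(R)\ne\Omega^\Omega$.
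\end{lem}
\begin{proof}
If $p,q\in B^*$ and $p\sim_Rq$, then $pt=qt'$ for some $t,t'\in F$. This ultrafilter contains $Bt\cap Bt'$, so $t=t'$ by (C2). As $t$ is injective, $p=q$.

Let $f$ be a permutation interchanging two disjoint infinite subsets $X$ and $Y$ of $B$. For every $p\in X^*$, the ultrafilters $p$ and $pf$ are distinct elements of $B^*$. So no infinite subset of $X$ is a witness for $f$, and $f\notin T(R)$.
\end{proof}

\begin{lem}\label{extend}
Let $R$ be confluent, let $(B,F)$ be a chart for $R$, and let $\phi:B\to\Omega$ be any mapping. Then
$$R'=R\cup\set{t^{-1}\phi}{t\in F}$$
is confluent. Moreover, $T(R')$ contains every extension of $\phi$ that is constant outside $B$, and every $v:\Omega\to B$ such that $v\phi$ is the identity.
\end{lem}
\begin{proof}
The new arrows are $pt\to p\phi$, where $p\in B^*$, $t\in F$, and $p\phi\in\Omega^*$. Write $[x]$ for the $\sim_R$-class of $x$. By Lemma \ref{proper}, the formula
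$$[p]\Phi=[p\phi]\qquad(p\in B^*,\ p\phi\in\Omega^*)$$
defines a partial mapping $\Phi$ on the set of classes. Consider the relation that holds between $x$ and $y$ when $[x]\Phi^m$ and $[y]\Phi^n$ are defined and equal for some $m,n\ge0$. It is an equivalence relation, and it relates the two ends of every old or new arrow. Hence it contains $\sim_{R'}$.

If $[x]\Phi$ is defined, then $x\sim_Rp$ for some $p\in B^*$ with $p\phi\in\Omega^*$. By the confluence of $R$ and (C1), some $pt$ is an $R$-descendant of $x$. So $x$ has the $R'$-descendant $p\phi$, which lies in $[x]\Phi$. By induction, if $[x]\Phi^m=[y]\Phi^n$, then $x$ and $y$ have $R'$-descendants in a single $\sim_R$-class. These have a common descendant. Thus $R'$ is confluent.

We have $p\sim_{R'}p\phi$ whenever $p\in B^*$ and $p\phi\in\Omega^*$. Every infinite set has an infinite subset that is disjoint from $B$, or that lies in $B$ and on which $\phi$ is constant or injective. This deals with the extensions of $\phi$. If $v$ is as stated, then $v$ is injective and $pv\sim_{R'}pv\phi=p$ for all $p\in\Omega^*$.
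\end{proof}

\begin{lem}\label{start}
If $G$ is tame, then $G\subseteq T(R_0)$ for some confluent set of rules $R_0$ such that every infinite set has an infinite subset almost disjoint from the domains of all but one of the rules.
\end{lem}
\begin{proof}
If $X$ satisfies \eqref{tame}, then $X^*$ meets each $G$-orbit on $\Omega^*$ at most once. Indeed, if $p,pa\in X^*$, then $X\cap Xa^{-1}\in p$, and $a$ fixes all but finitely many points of this set.

By Zorn's Lemma, there is a maximal collection $\mathcal{M}$ of infinite sets such that $Z=\bigcup_{X\in\mathcal{M}}X^*$ meets each orbit at most once. By tameness and maximality, for every infinite $A$ some orbit meets both $A^*$ and $Z$. Hence $A$ has an infinite subset $Y$ such that $Ya_Y$ is contained in a member of $\mathcal{M}$ for some $a_Y\in G$. Let $\mathcal{N}$ be a maximal collection of pairwise almost disjoint sets $Y$ of this kind. Every infinite set has infinite intersection with a member of $\mathcal{N}$, so $R_0=\set{a_Y|_Y}{Y\in\mathcal{N}}$ has the last property in the statement.

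Every arrow leads from an ultrafilter to the unique element of $Z$ in its orbit, and so $R_0$ is confluent. Given $a\in G$, every infinite set has an infinite subset $X$ such that each of $X$ and $Xa$ is contained in a member of $\mathcal{N}$. For $p\in X^*$ there are arrows from $p$ and from $pa$ to the same element of $Z$. Thus $a\in T(R_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exotic}]
Let $G$ be tame, let $(A_\alpha)_{\alpha<\cont}$ list the infinite subsets of $\Omega$, and fix $\varepsilon:\cont\to\{0,1\}$. Starting from $R_0$ in Lemma \ref{start}, we construct an increasing sequence of confluent sets of rules $R_\alpha$ $(\alpha<\cont)$. At limits we take unions, which preserves confluence. At each stage fewer than $\h$ rules will be added. Each added rule will be \emph{labelled} by a node that almost contains its domain and that was not used as a label at any earlier stage.

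Suppose that $R_\alpha$ has been constructed. Fewer than $\cont$ labels have been used: if $\h<\cont$ there are at most $|\alpha|\cdot\h$ of them, and if $\h=\cont$ then $\cont$ is regular. Call a node \emph{fresh} if no label used so far is almost contained in it. Every infinite set contains $\cont$ pairwise almost disjoint nodes, and each label is almost contained in at most one of these. So every infinite set contains a fresh node.

If a label has infinite intersection with a fresh node $N$, then it almost contains $N$. By (H2) there are fewer than $\h$ such labels, and each is attached to fewer than $\h$ rules. Together with the last property in Lemma \ref{start}, this shows that $R_\alpha$ is locally small. By Lemmas \ref{chart} and \ref{proper},
\begin{equation}\label{stageproper}
T(R_\alpha)\ne\Omega^\Omega.
\end{equation}

Take a chart $(B_\alpha,F_\alpha)$ for $R_\alpha$ with $B_\alpha\subseteq A_\alpha$. For each $t\in F_\alpha$, the infinite $X\subseteq B_\alpha$ such that $Xt$ is almost contained in a fresh node form a dense open collection. So by (H1) we may shrink $B_\alpha$ and assume that each $B_\alpha t$ is almost contained in a fresh node $N_t$. Choose a bijection
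$$B_\alpha\to\Omega\times\Omega,\qquad x\mapsto(x\phi_\alpha^0,x\phi_\alpha^1),$$
and extend each $\phi_\alpha^i$ to a mapping $s_\alpha^i\in\Omega^\Omega$ that is constant outside $B_\alpha$. We make all these choices by a fixed well-ordering, so that they depend only on $\varepsilon|_\alpha$.

Put $i=\varepsilon(\alpha)$. Let $R_{\alpha+1}$ be obtained from $R_\alpha$ by adding the rules $t^{-1}\phi_\alpha^i$ $(t\in F_\alpha)$, with labels $N_t$. By Lemma \ref{extend}, $R_{\alpha+1}$ is confluent. This completes the construction.

With $i=\varepsilon(\alpha)$ as above, Lemma \ref{extend} shows that $T(R_{\alpha+1})$ contains $s_\alpha^i$. This mapping sends $A_\alpha$ onto $\Omega$ and is not in $S_5$. For $h\in\Omega^\Omega$, let $v_h$ send $x$ to the point of $B_\alpha$ whose images under $\phi_\alpha^i$ and $\phi_\alpha^{1-i}$ are $x$ and $xh$. Then $v_h$ is an injection into $A_\alpha$, it lies in $T(R_{\alpha+1})$ by the same lemma, and $v_hs_\alpha^{1-i}=h$. Therefore
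\begin{equation}\label{rankone}
\genset{T(R_{\alpha+1}),\,s_\alpha^{1-\varepsilon(\alpha)}}=\Omega^\Omega.
\end{equation}

Let $T=\bigcup_{\alpha<\cont}T(R_\alpha)$. This semigroup contains $G$, is pervasive, and is not contained in $S_5$. By \eqref{stageproper} and \eqref{rankone}, it does not contain $s=s_0^{1-\varepsilon(0)}$. By Zorn's Lemma, $T$ lies in a subsemigroup $M_\varepsilon$ that is maximal subject to omitting $s$. By \eqref{rankone}, $M_\varepsilon$ is a maximal subsemigroup of $\Omega^\Omega$. It is pervasive and differs from $S_5$, so it is not standard.

Finally, suppose that $\varepsilon$ and $\varepsilon'$ first differ at $\alpha$. The two constructions have the same mappings $s_\alpha^0$ and $s_\alpha^1$. The mapping $s_\alpha^{\varepsilon'(\alpha)}$ is in $M_{\varepsilon'}$, and by \eqref{rankone} it is not in $M_\varepsilon$. So the $2^{\cont}$ semigroups $M_\varepsilon$ are distinct.
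\end{proof}

\section{Finitely many ultrafilters -- the proof of Theorem \ref{ultra}}\label{proofC}

Call a set \emph{null} if it is in none of $\F_1,\ldots,\F_n$. Finite unions of null sets are null, and $G$ contains every permutation that moves only the points of a null set. Splitting an infinite set into $n+1$ parts of equal cardinality shows that it has a null subset of its own cardinality. In particular, $G$ satisfies condition (i) of Theorem \ref{classification}.

\begin{lem}\label{shift}
Let $\A$ be a $G$-invariant family and let $\Sigma\in\A$ have infinite complement. If $\Gamma$ is large, $\Sigma\setminus\Gamma$ is null, and $|\Omega\setminus\Gamma|\le|\Omega\setminus\Sigma|$, then $\Gamma\in\A$.
\end{lem}
\begin{proof}
Choose a null set $N\supseteq\Sigma\setminus\Gamma$ such that $N\cap\Sigma$ and $N\cap\Gamma$ are large and $|N\setminus\Sigma|=|\Omega\setminus\Sigma|$. Since $N\setminus\Sigma$ is infinite and $|N\setminus\Gamma|\le|N\setminus\Sigma|$, some permutation of $N$ maps $N\cap\Sigma$ into $N\cap\Gamma$. Extended by the identity, it is an element of $G$ mapping $\Sigma$ into $\Gamma$.
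\end{proof}

\begin{lem}\label{ultrafamilies}
If $\A\ne\{\Omega\}$ is a $G$-invariant self-similar family, then $\A=\A(J,\mu)$ for some $J$ and some infinite $\mu\le|\Omega|^+$ with $\kappa_j<\mu$ for all $j\in J$.
\end{lem}
\begin{proof}
The points $\alpha$ with $\{\alpha\}$ null form a cofinite orbit of $G$. If the core $K$ of $\A$ contained this orbit, then $\A$ would have a minimal member $\Sigma$. An embedding into $\Sigma$ would map every member of $\A$ onto $\Sigma$, forcing $\A=\{\Omega\}$. So each point of $K$ generates some $\F_i$, and Lemma \ref{delete} applies.

Let $\mu$ be the least cardinal greater than $|\Omega\setminus\Sigma|$ for all $\Sigma\in\A$. By Lemma \ref{delete}, it is infinite. If $\kappa_i\ge\mu$, then $\F_i$ contains every set whose complement has cardinality less than $\mu$. Define
$$\pi(\Sigma)=\set{i}{\kappa_i<\mu\text{ and }\Sigma\in\F_i},\qquad J=\bigcap_{\Sigma\in\A}\pi(\Sigma).$$
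Then $\A\subseteq\A(J,\mu)$. Choose $\Delta\in\A$ with $\pi(\Delta)$ minimal, and an embedding $u$ into $\Delta$. Then $\pi(\Sigma u)=\pi(\Delta)$ for all $\Sigma\in\A$. We claim that $\pi(\Delta)=J$.

For $j\in\pi(\Delta)$, put $\mathcal{G}_j=\set{X\subseteq\Omega}{Xu\in\F_j}$. These are distinct ultrafilters containing $\A$, and the least cardinality of a member of $\mathcal{G}_j$ is $\kappa_j$. Suppose that $\mathcal{G}_j$ is none of the $\F_i$. Then it contains a null set $N$ of cardinality $\kappa_j$, which we may take to have large complement. If $\kappa_j=1$, then $N$ is disjoint from $K$, so $\Omega\setminus N\in\A$. If $\kappa_j$ is infinite, then some member of $\A$ has complement of cardinality at least $\kappa_j$, and $\Omega\setminus N\in\A$ by Lemma \ref{shift}. Either way we contradict $\A\subseteq\mathcal{G}_j$. So $\mathcal{G}_j=\F_i$ for some $i$, and necessarily $i\in J$. Thus $|\pi(\Delta)|\le|J|$. Since $J\subseteq\pi(\Delta)$, the claim follows.

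Now let $\Gamma\in\A(J,\mu)$. If $\mu=\aleph_0$, then $\Gamma$ is cofinite and contains $K$, so $\Gamma\in\A$ by Lemma \ref{delete}. Otherwise choose $\Sigma\in\A$ with $|\Omega\setminus\Sigma|\ge|\Omega\setminus\Gamma|+\aleph_0$. The same inequality holds for $\Sigma u$. As $\pi(\Sigma u)=J$, every $\F_i$ that contains $\Sigma u$ contains $\Gamma$. So $\Sigma u\setminus\Gamma$ is null, and $\Gamma\in\A$ by Lemma \ref{shift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ultra}]
The families $\{\Omega\}$ and $\A(\emptyset,\mu)$ are invariant under $\sym(\Omega)$. Let $J\ne\emptyset$ and $\mu$ be as in the theorem. Then $\A(J,\mu)$ is a $G$-invariant family. It is not $\sym(\Omega)$-invariant: for $j\in J$, some permutation maps a null set of cardinality $\kappa_j$ with large complement onto a member of $\F_j$.

Given $\Sigma\in\A(J,\mu)$, take a large null set $N\subseteq\Sigma$. Let $u$ fix $\Sigma\setminus N$ pointwise and map $N\cup(\Omega\setminus\Sigma)$ bijectively onto $N$. Then $u$ is an embedding with image $\Sigma$, so $\A(J,\mu)$ is self-similar.

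The core of $\A(J,\mu)$ consists of the points that generate some $\F_j$ with $j\in J$. If there is exactly one such point, then the family contains all large sets through that point precisely when $|J|=1$ and $\mu=|\Omega|^+$. The result follows from Lemma \ref{ultrafamilies} and Theorem \ref{classification}.
\end{proof}

\section{Partitions into finite sets -- the proof of Theorem \ref{blocks}}\label{proofD}

For $1\le j\le k$, let $\B_j$ consist of the sets that meet $|\Omega|$ parts in at least $j$ points each. So $\B_k=\B$, and $\B_1$ consists of all large sets. Call a set \emph{sparse} if it meets each part at most once and is disjoint from $|\Omega|$ parts. Every infinite set has a sparse subset of its own cardinality, and sparse sets of equal cardinality lie in the same $G$-orbit.

\begin{lem}\label{blockfamilies}
A $G$-invariant self-similar family $\A$ is $\{\Omega\}$, or $\C_\mu$ for some $\mu$, or $\B$.
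\end{lem}
\begin{proof}
Suppose that $\A\neq\{\Omega\}$. As $G$ is transitive, the core of $\A$ is empty, and so $\A$ contains all cofinite sets by Lemma \ref{delete}. Let $\mu$ be the least cardinal greater than $|\Omega\setminus\Sigma|$ for all $\Sigma\in\A$, and let $\delta<\mu$ be infinite. By invariance, $\A$ contains the complement of every sparse set of cardinality $\delta$.

Let $j$ be least such that some $\Sigma\in\A$ meets $\delta$ parts in at most $j$ points each, and suppose that $j>0$. Then $\Sigma$ meets $\delta$ parts in exactly $j$ points. Let $X$ contain one point of $\Sigma$ from each of these parts, and let $u$ be an embedding into $\Sigma$. If $|X\setminus\Omega u|=\delta$, put $Y=\emptyset$. Otherwise let $Y$ be a sparse subset of $Xu^{-1}$ of cardinality $\delta$. Then $(\Omega\setminus Y)u$ is a member of $\A$ that lies in $\Sigma$ and omits $\delta$ points of $X$, contrary to the choice of $j$.

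So $j=0$. Hence $\A$ contains the complement of any union of $\delta$ parts, provided that $|\Omega|$ parts remain. If $\mu\le|\Omega|$, it follows that $\A=\C_\mu$. If $\mu=|\Omega|^+$, it follows that $\B\subseteq\A$.

In the latter case, let $m$ be least with $\B_m\subseteq\A$. Then $m\ge2$, since $\A$ is a family. Suppose that there is $\Sigma\in\A\setminus\B$, and let $u$ be an embedding into $\Sigma$. For all but fewer than $|\Omega|$ parts $P$, the set $Pu$ is not a part, and so it meets at least two parts. Each $Pu$ meets at most $k$ parts, and each part meets at most $k$ of the sets $Pu$. We can therefore select $|\Omega|$ such parts $P$ so that no part meets two of the selected sets $Pu$, and $|\Omega|$ parts meet none of them.

In each selected $P$ choose $m$ points whose images under $u$ are not all in one part. The set $\Gamma$ of chosen points is in $\B_m$, and so $\Gamma u\in\A$. But $\Gamma u$ meets each part in at most $m-1$ points and is disjoint from $|\Omega|$ parts. So every member of $\B_{m-1}$ contains an image of $\Gamma u$ under $G$, contrary to the choice of $m$. Thus $\A=\B$.
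\end{proof}

\begin{proof}[Proof of Theorem \ref{blocks}]
The group $G$ satisfies condition (i) of Theorem \ref{classification}, with $\Delta$ any large sparse set. The family $\B$ is $G$-invariant but not $\sym(\Omega)$-invariant, and its core is empty. It is self-similar, since every injection mapping parts onto parts is an embedding. An injection with sparse image lies in $V_1(\B)\setminus V_2(\B)$, so these two semigroups are distinct. Now apply Lemma \ref{blockfamilies} and Theorem \ref{classification}.
\end{proof}

\section{Non-standard maximal subsemigroups on uncountable sets}\label{uncountable}

We close by showing that, under an assumption on cardinal arithmetic, some hypothesis on $G$ is needed in Theorem \ref{classification} for every cardinality. The recursion is in the spirit of the constructions of subgroups in \cite{BST}.

\begin{thm}
Let $|\Omega|=\kappa$ and assume that $2^\kappa=\kappa^+$. Then every subgroup $G$ of $\sym(\Omega)$ with $|G|\le\kappa$ lies in a non-standard maximal subsemigroup of $\Omega^\Omega$.
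\end{thm}
\begin{proof}
Fix $g\in\Omega^\Omega$ all of whose fibres are large. Call $t\in\Omega^\Omega$ \emph{good} if either $\Omega t$ is not large, or $Pt$ is large for every fibre $P$ of $g$. Permutations are good and $g$ is not. Let $T$ be a monoid of at most $\kappa$ good mappings. We claim that we can find $v$ such that $\genset{T,v}$ consists of good mappings, and such that $v$ meets any one requirement of the following kinds:
\begin{itemize}
\item[(a)] $v$ is an injection into a given large set $\Sigma$;
\item[(b)] every fibre of $v$ meets a given large set $\Sigma$ in a large set;
\item[(c)] $vg$ is a given mapping $h$.
\end{itemize}
For $\alpha\in\Omega$, let $X_\alpha$ be $\Sigma$, $\Omega$, or $(\alpha h)g^{-1}$, respectively. We will choose $\alpha v\in X_\alpha$. For every $t\in T$, either all the sets $X_\alpha t$ are large, or their union is not large. Consider a word $w=t_0vt_1\cdots vt_n$ with $n\ge1$ and $t_i\in T$. If $\Omega t_0$ is not large, or some $t_i$ with $i\ge1$ satisfies the second alternative, then $\Omega w$ will not be large, whatever $v$ is.

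There are at most $\kappa$ remaining words. We define $v$ in $\kappa$ steps, at finitely many points in each step, so that fewer than $\kappa$ points have been used before any step. Each pair consisting of a remaining word $w$ and a fibre $P$ of $g$ is treated at $\kappa$ steps. At such a step, choose $\beta\in P$ such that $v$ is still undefined at $\beta t_0$. Then define $v$ successively at $\beta t_0$, at $\beta t_0vt_1$, and so on. Each time we use a new value, chosen so that $v$ is still undefined at the next of these points. The last value is chosen so that $\beta w$ differs from all the values of $w$ obtained in this way at earlier steps. These choices are possible since the sets $Pt_0$ and $X_\alpha t_i$ are large, and they make $Pw$ large.

In further steps we put each $\alpha$ into the domain of $v$, with a new value in $X_\alpha$. In case (b) we also include, for each $\gamma\in\Omega$, $\kappa$ steps at which a new point of $\Sigma$ is mapped to $\gamma$. This proves the claim.

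There are $2^\kappa=\kappa^+$ requirements. Starting from $G$ and meeting them one at a time, we obtain a monoid $T$ of good mappings. By (a) and (b), it is pervasive and not contained in $S_5$. By (c), $\genset{T,g}=\Omega^\Omega$, while $g\notin T$. A subsemigroup that contains $T$ and is maximal subject to omitting $g$ is therefore a non-standard maximal subsemigroup.
\end{proof}

\end{document}
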